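\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{remark}{Remark}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\title{Varadhan's formula for higher-order operators: Sharp heat-kernel estimates without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider strongly elliptic operators of order $2m$ on $\R^d$ and determine the best exponent, depending only on the principal symbol, in the off-diagonal estimates for their heat kernels. The order and dimension are arbitrary, the coefficients may be complex, and no convexity is assumed. The exponent is a least action, formed from the Legendre-Fenchel transforms of a family of functions which record the complex zeros of the symbol. In general it is not a power of any distance. We prove the upper estimate for uniformly continuous principal coefficients. For H\"older continuous principal coefficients, we show that the exponent is attained after adding a generic smooth potential, which gives a version of Varadhan's formula. For every real symbol, we also find the sharp constant in front of its Finsler distance, and we show that this constant can fail by an arbitrarily large factor when the coefficients are merely measurable. On $\R^d$, our results remove the convexity and dimension restrictions from the sharp estimates of G.~Barbatis and E.~B.~Davies.
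\end{abstract}

\noindent{\small\bf Mathematics Subject Classification:} Primary 35K08; Secondary 35K25, 35J30\\

\noindent{\small\bf Keywords:} Heat kernel estimates, higher-order operators, Varadhan's formula, Legendre-Fenchel transform.

\section{Introduction}

In \cite{Varadhan}, S.~R.~S.~Varadhan finds the exact rate at which the heat kernel of a real second-order elliptic operator decays away from the diagonal: as $t\to0$, $-4t\log K(t,x,y)$ converges to the square of the Riemannian distance defined by the principal symbol. The formula persists for measurable coefficients \cite{Norris} and, with sets in place of points, for local Dirichlet forms \cite{HR}. This article concerns the corresponding problem for an operator
\begin{equation}\label{eq:H}
H=\sum_{|\alpha|,|\beta|\leq m}D^\alpha\{a_{\alpha,\beta}(x)D^\beta\}
\end{equation}
of arbitrary order $2m$ on $\R^d$, where $D=-i\nabla$. We write $K_H$ for the kernel of $e^{-tH}$ and put
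\begin{equation*}
A(x,\zeta)=\sum_{|\alpha|=|\beta|=m}a_{\alpha,\beta}(x)\zeta^{\alpha+\beta},\qquad q=\frac{2m}{2m-1},\qquad c_m=\frac{2m-1}{(2m)^{q}}.
\end{equation*}

Estimates for $K_H$ with an unspecified constant in the exponent were proved by E.~B.~Davies \cite{Davies} for measurable coefficients when $d<2m$. They hold in all dimensions for uniformly continuous coefficients \cite{AQ}. Much less is known about the exact exponent. A real symbol $A$ defines a Finsler distance $d_A$ (see Section \ref{sec:Real}), and one looks for the best $\sigma$ in
\begin{equation}\label{eq:Finsler}
|K_H(t,x,y)|\leq\frac{C}{t^{d/2m}}\exp\left(-\sigma\frac{d_A(x,y)^q}{t^{q-1}}+Mt\right).
\end{equation}
For constant coefficients, and under a condition on $A$ called strong convexity, M.~A.~Evgrafov and M.~M.~Postnikov \cite{EP} obtained short-time asymptotics governed by
\begin{equation*}
\sigma_m=c_m\sin\frac{\pi}{4m-2}.
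\end{equation*}
K.~Tintarev \cite{Tintarev} extended these to smooth coefficients and nearby points. G.~Barbatis and Davies \cite{BD} brought this constant into Davies' method. Barbatis \cite{Barbatis} then proved estimates of the form \eqref{eq:Finsler} for self-adjoint operators with strongly convex symbols, when $d<2m$. There $\sigma$ is arbitrarily close to $\sigma_m$, up to a loss proportional to the $L^\infty$ distance from the principal coefficients to a class of regular functions.

This theory, surveyed in \cite{BG}, leaves three questions. What is the sharp estimate without strong convexity? Does it hold when $d\geq 2m$? Is the loss for measurable coefficients necessary? On the first, Barbatis and P.~Branikas \cite{BB} found the best $\sigma$ for a class of fourth-order operators in two dimensions, and Barbatis and E.~Karafylis \cite{BK} have recently studied asymptotics and Gaussian estimates for a family of anisotropic fourth-order equations. We are not aware of an answer for general symbols. In this article we answer the three questions for operators on $\R^d$. We do not consider boundary conditions.

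To see what a general answer must account for, consider the symbol
\begin{equation*}
A(\xi)=\xi_1^4+2\beta\xi_1^2\xi_2^2+\xi_2^4
\end{equation*}
on $\R^2$, with $\beta>1$. Conjugated by $e^{\lambda\cdot x}$, its semigroup grows at the rate $\max_\xi\{-\Re A(\xi+i\lambda)\}$. For $\lambda=(1,0)$, this rate is $\max\{8,\beta^2-1\}$. At the maximizing $\xi$, the number $-A(\xi+i\lambda)$ has argument $\pm\pi/3$ if $\beta<3$ and argument $0$ if $\beta>3$. This number plays the role of a spectral parameter, and a time-independent operator conserves the spectral parameter. So, when $\beta$ depends on $x$ and crosses the value $3$, one should not expect the maximal rate to be realized along an entire path.

We therefore separate the growth rates according to their argument. For $|\theta|<\pi/2$, put
\begin{equation}\label{eq:R}
R_\theta(x,\lambda)=\sup\left\{r\cos\theta:\ r>0,\ A(x,\xi+i\lambda)=-re^{i\theta}\mbox{ for some }\xi\in\R^d\right\},
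\end{equation}
where $\sup\emptyset=0$. Let $R_\theta^{\#}(x,\cdot)$ be the Legendre-Fenchel transform of $R_\theta(x,\cdot)$ and define the \emph{action}
\begin{equation}\label{eq:S}
S(x,y)=\inf_{|\theta|<\pi/2}\ \inf_{\gamma}\int_0^1R_\theta^{\#}(\gamma(s),\gamma'(s))\,ds,
\end{equation}
where $\gamma$ ranges over Lipschitz curves from $x$ to $y$. For uniformly continuous principal coefficients and every $\epsilon>0$, we prove that
\begin{equation}\label{eq:Upper}
|K_H(t,x,y)|\leq\frac{C}{t^{d/2m}}\exp\left(-(1-\epsilon)\frac{S(x,y)}{t^{q-1}}+Mt\right)
\end{equation}
(Theorem \ref{thm:Upper}). If the principal coefficients are H\"older continuous, then
\begin{equation}\label{eq:Varadhan}
\limsup_{t\to0}t^{q-1}\log|K_{H+V}(t,x,y)|=-S(x,y)
\end{equation}
for a residual set of real smooth potentials $V$ and, for each of them, a residual set of pairs $(x,y)$ (Theorem \ref{thm:Varadhan}). Thus $S$ is the largest continuous exponent that is valid for all operators with principal symbol $A$. The equality can fail for a particular potential, even on an open set of pairs, so some genericity is needed. For real symbols, Theorem \ref{thm:Constant} gives the best $\sigma$ in \eqref{eq:Finsler} for each individual operator. Theorem \ref{thm:Measurable} shows that the loss for measurable coefficients is necessary, even when $A(x,\xi)=|\xi|^4$ for all $x$.

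Our starting point is the version of Davies' method due to E.~Randles and L.~Saloff-Coste \cite{RSC}. In it the perturbation parameter is a covector, optimization over this covector produces a Legendre-Fenchel transform, and powers of the twisted operator lift the restriction on the dimension. The function transformed in \cite{RSC} is a reference symbol, up to an unspecified factor, and sharp exponents are not considered there. We transform the functions \eqref{eq:R} instead. To keep $\theta$ fixed, we twist the resolvent, in the manner of J.~M.~Combes and L.~Thomas \cite{CT} and S.~Agmon \cite{Agmon}. For the lower bound, we insert many weak scatterers, one at a time, each of which returns part of the solution to its most slowly decaying mode. This is in the spirit of V.~M.~Millionshchikov's proof that the central exponents of linear ordinary differential equations are attainable \cite{Mill}.

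\section{Preliminaries}

We write $B(x,r)$ for the open Euclidean ball, $\zeta\cdot x=\sum_j\zeta_jx_j$ for $\zeta\in\mathbb{C}^d$, and $W^{k,p}$ for the Sobolev spaces on $\R^d$. The space $W^{-m,p}$ is the dual of $W^{m,p'}$, and $\|V\|_{C^k}=\max_{|\alpha|\leq k}\|D^\alpha V\|_\infty$. The letters $c$ and $C$ denote positive constants whose values may change from one occurrence to the next.

The Legendre-Fenchel transform of $R:\R^d\to\R$ is $R^{\#}(v)=\sup_\lambda\{\lambda\cdot v-R(\lambda)\}$. We shall often use the elementary identity
\begin{equation}\label{eq:Young}
\max_{\mu\geq0}\{r\mu^{1/2m}-t\mu\}=c_mr^qt^{1-q}\qquad(r\geq0,\ t>0).
\end{equation}
If $R$ is homogeneous of degree $2m$ and comparable to $|\lambda|^{2m}$, it gives
\begin{equation}\label{eq:LF}
(tR)^{\#}(v)=c_mt^{1-q}\big(\sup\{\lambda\cdot v:R(\lambda)\leq1\}\big)^q.
\end{equation}

By a \emph{Finsler metric} we mean a function $F(x,v)$ which is a norm in $v$, satisfies $c|v|\leq F(x,v)\leq C|v|$, and is uniformly continuous on $\R^d\times\{|v|=1\}$. Its distance is $\rho(x,y)=\inf_\gamma\int_0^1F(\gamma,\gamma')\,ds$. Nearly minimizing curves from $x$ to $x+v$ stay in $B(x,C|v|)$, and so
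\begin{equation}\label{eq:Local}
\rho(x,x+v)=(1+o(1))F(x,v)\qquad\mbox{as }v\to0,\mbox{ uniformly in }x.
\end{equation}
By H\"older's inequality and parametrization at constant speed,
\begin{equation}\label{eq:Energy}
\inf_\gamma\int_0^1F(\gamma,\gamma')^q\,ds=\rho(x,y)^q.
\end{equation}

Finally, we recall Bochner's tube theorem \cite[Theorem 2.5.10]{Hormander}: if $\Omega\subseteq\R^d$ is open and connected, every holomorphic function on $\R^d+i\Omega$ extends holomorphically to $\R^d+i\operatorname{conv}(\Omega)$.

\section{Fundamental Hypotheses}

The operator \eqref{eq:H} is understood through the form
\begin{equation*}
Q(f,g)=\sum_{|\alpha|,|\beta|\leq m}\int a_{\alpha,\beta}D^\beta f\,\overline{D^\alpha g}\,dx,\qquad f,g\in W^{m,2}.
\end{equation*}
The coefficients with $|\alpha|=|\beta|=m$ are called principal. Our first hypothesis is in force unless we say otherwise.

\begin{hypothesis}\label{hyp:Elliptic}
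The coefficients are bounded, measurable and complex-valued. The principal coefficients are uniformly continuous, and $\Re A(x,\xi)\geq c|\xi|^{2m}$ for all $x,\xi\in\R^d$.
\end{hypothesis}

\noindent The second is used only in Section \ref{sec:Varadhan}.

\begin{hypothesis}\label{hyp:Holder}
The principal coefficients are uniformly H\"older continuous of some order $\alpha_0\in(0,1]$.
\end{hypothesis}

\noindent Hypothesis \ref{hyp:Elliptic} implies G\r{a}rding's inequality
\begin{equation}\label{eq:Garding}
\Re Q(f,f)\geq c\|\nabla^mf\|_2^2-M_0\|f\|_2^2.
\end{equation}
Hence $Q$ is closed and sectorial, and $\|e^{-tH}\|_{2\to2}\leq e^{M_0t}$. We also regard $H$ as a bounded operator from $W^{m,p}$ to $W^{-m,p}$.

For $h>0$, let $(U_hf)(x)=h^{d/2}f(hx)$. The operator $H_h=h^{2m}U_hHU_h^{-1}$ has coefficients $h^{2m-|\alpha|-|\beta|}a_{\alpha,\beta}(hx)$. We put
\begin{equation}\label{eq:P}
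P=P_{h,\theta}=H_h+e^{i\theta}=h^{2m}U_h(H+z)U_h^{-1},\qquad z=h^{-2m}e^{i\theta}.
\end{equation}

\section{The complex zeros of the symbol}

In this section we show that the functions $R_\theta$ are convex in $\lambda$, whatever the symbol, and we express $S$ through a family of Finsler distances. The convexity is an instance of a known property of imaginary projections of complex hypersurfaces, see \cite{JTW}.

\begin{lemma}\label{lem:Norms}
For $x\in\R^d$ and $|\theta|\leq\pi/2$, there are norms $N_\theta(x,\cdot)$ on $\R^d$ with the following properties. The constants do not depend on $x$ or $\theta$.
\begin{enumerate}
\item We have $c|\lambda|\leq N_\theta(x,\lambda)\leq C|\lambda|$, and $N_\theta(x,\lambda)$ is uniformly continuous in $(\theta,x,\lambda)$ for $|\lambda|=1$.
\item If $N_\theta(x,\lambda)\leq1-\epsilon$ with $\epsilon>0$, then $|A(x,\xi+i\lambda)+e^{i\theta}|\geq c_\epsilon(1+|\xi|)^{2m}$ for all $\xi\in\R^d$.
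\item If $N_\theta(x,\lambda)=1$, there is $\zeta=\xi+i\lambda$ with $A(x,\zeta)=-e^{i\theta}$ and $|\zeta|\leq C$.
\item If $|\theta|<\pi/2$, then $R_\theta=\cos\theta\,N_\theta^{2m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{K}$ be the closure of $\{A(x,\cdot):x\in\R^d\}$, a compact set of homogeneous polynomials. For $\Lambda\in\mathcal{K}$ and $|\theta|\leq\pi/2$, define
\begin{equation*}
\Omega=\Omega(\Lambda,\theta)=\{\lambda:\Lambda(\xi+is\lambda)+e^{i\theta}\neq0\mbox{ for all }\xi\in\R^d,\ 0\leq s\leq1\}.
\end{equation*}
For real $\xi$, the values $\Lambda(\xi)$ lie in a fixed sector of half-angle less than $\pi/2$, so $|\Lambda(\xi)+e^{i\theta}|\geq c(1+|\xi|)^{2m}$. For $\lambda$ in a bounded set, it follows that
\begin{equation}\label{eq:SymbolBound}
|\Lambda(\xi+i\lambda)+e^{i\theta}|\geq c(1+|\xi|)^{2m}-C|\lambda|(1+|\xi|)^{2m-1}.
\end{equation}
Thus $\Omega$ contains a fixed ball about $0$, and zeros with bounded imaginary part are bounded. In particular, $\{(\Lambda,\theta,\lambda):\lambda\in\Omega(\Lambda,\theta)\}$ is relatively open.

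The set $\Omega$ is star-shaped by definition and symmetric because $\Lambda$ is even. Given a unit vector $e$, choose $\omega\in\mathbb{C}$ with $\omega^{2m}\Lambda(e)=-e^{i\theta}$ and $\Im\omega\geq0$. Then $|\omega|\leq C$ and $(\Im\omega)e\notin\Omega$, so $\Omega$ lies in a fixed ball. By Bochner's theorem, $1/(\Lambda+e^{i\theta})$ extends to $\R^d+i\operatorname{conv}(\Omega)$. Hence $\Lambda+e^{i\theta}$ has no zero there, and $\operatorname{conv}(\Omega)=\Omega$. So $\Omega$ is the open unit ball of a norm $N(\Lambda,\theta,\cdot)$, uniformly comparable to $|\cdot|$. We set $N_\theta(x,\lambda)=N(A(x,\cdot),\theta,\lambda)$.

If $N(\Lambda,\theta,\lambda)=1$, then $\lambda\notin\Omega$ while $s\lambda\in\Omega$ for $0\leq s<1$. So there is a zero $\zeta=\xi+i\lambda$, which proves Item 3. For $(\Lambda',\theta')$ close to $(\Lambda,\theta)$, there is $\omega$ close to $1$ with $\omega^{2m}\Lambda'(\zeta)=-e^{i\theta'}$. Then $N(\Lambda',\theta',\Im(\omega\zeta))\geq1$, and so $N(\Lambda',\theta',\lambda)\geq1-C|\omega-1|$. Thus $N$ is lower semicontinuous. It is upper semicontinuous by the openness noted above. Item 1 now follows from compactness and the uniform continuity of $x\mapsto A(x,\cdot)$. Item 2 follows from \eqref{eq:SymbolBound} for large $\xi$ and from compactness for bounded $\xi$.

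Finally, by homogeneity, $N_\theta(x,\lambda)<1$ if and only if the equation $A(x,\xi+i\lambda)=-re^{i\theta}$ has no solution with $r\geq1$. Since $R_\theta$ is homogeneous of degree $2m$, this gives Item 4.
\end{proof}

\noindent The dual norms
\begin{equation*}
F_\theta(x,v)=\sup\{\lambda\cdot v:N_\theta(x,\lambda)\leq1\}
\end{equation*}
are Finsler metrics, uniformly in $\theta$. Let $\rho_\theta$ be their distances. By Item 4, \eqref{eq:LF} and \eqref{eq:Energy},
\begin{equation}\label{eq:delta}
S=c_m\delta^q,\qquad\mbox{where}\qquad\delta(x,y)=\inf_{|\theta|<\pi/2}\frac{\rho_\theta(x,y)}{(\cos\theta)^{1/2m}}.
\end{equation}
Each $\rho_\theta$ is uniformly comparable to the Euclidean distance and depends continuously on $\theta$. So the infimum is attained in a fixed compact subinterval of $(-\pi/2,\pi/2)$. Consequently $S$ is continuous and comparable to $|x-y|^q$.

\section{The $L^p$ theory}

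We now estimate the twisted resolvent and one of its powers. Let $\mathcal{E}_\theta$ be the set of bounded real functions $\varphi$ for which $|\varphi(x)-\varphi(y)|\leq\rho_\theta(x,y)$ for all $x,y$. Such a function is Lipschitz and, by \eqref{eq:Local}, satisfies $N_\theta(x,\nabla\varphi(x))\leq1$ almost everywhere. We fix $\kappa=d+2$.

\begin{proposition}\label{prop:Twisted}
For $0<\epsilon<1$, there are $h_0,C>0$ such that the following holds for $0<h\leq h_0$ and $|\theta|\leq\pi/2$. The operator $P:W^{m,2}\to W^{-m,2}$ is invertible and $P^{-\kappa}$ has a continuous kernel. If $\varphi\in\mathcal{E}_\theta$ and $\psi(x)=(1-\epsilon)\varphi(hx)/h$, then
\begin{equation}\label{eq:TwistedL2}
\sum_{|\beta|\leq m}\|e^\psi D^\beta P^{-1}f\|_2\leq C\|e^\psi f\|_2\qquad(f\in L^2)
\end{equation}
and
\begin{equation}\label{eq:TwistedKernel}
|P^{-\kappa}(x,y)|\leq Ce^{\psi(y)-\psi(x)}\qquad(x,y\in\R^d).
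\end{equation}
The constants depend on the lower-order coefficients only through a bound for their $L^\infty$ norms.
\end{proposition}

\begin{proof}
Let $\tilde\psi$ be the mollification of $\psi$ at a scale $\ell\geq1$, to be chosen. Then $|\tilde\psi-\psi|\leq C\ell$, $|\nabla\tilde\psi|\leq C$, and each derivative of $\tilde\psi$ of order at least two is $O(1/\ell)$. The vector $\nabla\tilde\psi(x)$ is an average of the vectors $(1-\epsilon)\nabla\varphi(hx')$ with $|x'-x|\leq\ell$. By the convexity and uniform continuity of $N_\theta$,
\begin{equation*}
N_\theta(hx,\nabla\tilde\psi(x))\leq1-\epsilon/2
\end{equation*}
for all $x$, provided that $h\ell$ is small.

The operator $\mathcal{L}=e^{\tilde\psi}Pe^{-\tilde\psi}$ is obtained from $P$ on replacing $D$ by $D+i\nabla\tilde\psi$. By Leibniz's rule, applied in the form, it is again of the type \eqref{eq:H}. Given $x_0$, define a constant-coefficient operator $\mathcal{L}_{x_0}$ in the same way, after freezing the principal coefficients of $H_h$ at $x_0$, dropping its other coefficients, and replacing $\tilde\psi$ by its affine approximation at $x_0$. Its symbol is
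\begin{equation*}
A(hx_0,\xi+i\nabla\tilde\psi(x_0))+e^{i\theta},
\end{equation*}
whose modulus is at least $c_{\epsilon/2}(1+|\xi|)^{2m}$ by Lemma \ref{lem:Norms}. For $0<\eta\leq1$, the coefficients of $\mathcal{L}$ and $\mathcal{L}_{x_0}$ differ on $B(x_0,1/\eta)$ by at most
\begin{equation*}
C\left(\varpi(h/\eta)+h+\frac{1}{\eta\ell}\right),
\end{equation*}
where $\varpi$ is a modulus of continuity for the principal coefficients.

Put $1/p_j=1-j/(\kappa+1)$ for $1\leq j\leq\kappa$, and take $\eta$ from Lemma \ref{lem:Slow} for the exponents $2,p_1,\dots,p_\kappa$. Choose first $\ell$ and then $h_0$ so that the last display is at most $\eta$ and $h_0\ell$ is small. Then $\mathcal{L}:W^{m,p}\to W^{-m,p}$ has consistent and uniformly bounded inverses for these exponents. As $\tilde\psi$ is bounded, $P$ is invertible and $e^{\tilde\psi}P^{-1}e^{-\tilde\psi}=\mathcal{L}^{-1}$. The case $p=2$ gives \eqref{eq:TwistedL2}.

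Since $1/(\kappa+1)<1/d$, we have $W^{m,p_j}\subseteq L^{p_{j+1}}\subseteq W^{-m,p_{j+1}}$. So $\mathcal{L}^{-\kappa}$ is uniformly bounded from $W^{-m,p_1}$ to $W^{m,p_\kappa}$. Here $p_1'=p_\kappa>d$. By Morrey's embedding, $W^{m,p_\kappa}$ consists of bounded H\"older continuous functions, and the Dirac mass at $y$ is a bounded continuous function of $y$ with values in $W^{-m,p_1}$. Applying $\mathcal{L}^{-\kappa}$ to these masses produces a continuous and uniformly bounded kernel for $\mathcal{L}^{-\kappa}$. This proves \eqref{eq:TwistedKernel}.
\end{proof}

\section{Off-diagonal estimates}

We pass to the heat kernel by inverting the Laplace transform, with a different weight at each point of the contour.

\begin{theorem}\label{thm:Upper}
Let $H$ satisfy Hypothesis \ref{hyp:Elliptic}. Then $e^{-tH}$ has a continuous kernel $K_H$. For each $0<\epsilon<1$, there are $C,M>0$ such that
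\begin{equation*}
|K_H(t,x,y)|\leq\frac{C}{t^{d/2m}}\exp\left(-(1-\epsilon)\frac{S(x,y)}{t^{q-1}}+Mt\right)
\end{equation*}
for all $t>0$ and $x,y\in\R^d$, where $S$ is defined by \eqref{eq:S}.
\end{theorem}

\begin{proof}
Let $\mu\geq\mu_0:=\max\{h_0^{-2m},M_0+1\}$ and let $z=h^{-2m}e^{i\theta}$ have real part $\mu$. By \eqref{eq:P}, the kernel of $(H+z)^{-\kappa}$ is $G(z,x,y)=h^{2m\kappa-d}P^{-\kappa}(x/h,y/h)$. We apply \eqref{eq:TwistedKernel} with $\varphi=\min\{\rho_\theta(\cdot,y),\rho_\theta(x,y)\}$. By \eqref{eq:delta}, $\rho_\theta(x,y)/h\geq\mu^{1/2m}\delta(x,y)$, and so
\begin{equation*}
|G(z,x,y)|\leq C|z|^{d/2m-\kappa}\exp\left(-(1-\epsilon)\mu^{1/2m}\delta(x,y)\right).
\end{equation*}
Now $(H+z)^{-\kappa}$ is the Laplace transform of $t^{\kappa-1}e^{-tH}/(\kappa-1)!$, and $\kappa>1+d/2m$. Therefore $e^{-tH}$ has the kernel
\begin{equation*}
K_H(t,x,y)=\frac{(\kappa-1)!}{2\pi i\,t^{\kappa-1}}\int_{\Re z=\mu}e^{tz}G(z,x,y)\,dz,
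\end{equation*}
which is continuous by dominated convergence and satisfies
\begin{equation*}
|K_H(t,x,y)|\leq\frac{C}{t^{d/2m}}(t\mu)^{1+d/2m-\kappa}\exp\left(t\mu-(1-\epsilon)\mu^{1/2m}\delta(x,y)\right).
\end{equation*}
Let $\mu_*$ attain the maximum in \eqref{eq:Young} for $r=(1-\epsilon)\delta(x,y)$, and take $\mu=\mu_*+\mu_0+1/t$. Then $t\mu\geq1$, and the exponent is at most $1+\mu_0t-(1-\epsilon)^qS(x,y)t^{1-q}$. Since $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{Varadhan's formula}\label{sec:Varadhan}

In this section we assume Hypotheses \ref{hyp:Elliptic} and \ref{hyp:Holder} and prove that $S$ cannot be improved. Until Theorem \ref{thm:Varadhan}, $\theta\in(-\pi/2,\pi/2)$ is fixed and $P=P_{h,\theta}$. We measure the local size of a function by
\begin{equation*}
[u](w)=\|u\|_{L^2(B(w,1))}.
\end{equation*}
A real function $W$ is called \emph{admissible} if $\|W\|_\infty\leq h^{2m}$. In this case $P+W$ is the operator \eqref{eq:P} for $H+V$, where $V(x)=h^{-2m}W(x/h)$ and $\|V\|_\infty\leq1$. So Proposition \ref{prop:Twisted} applies to $P+W$, uniformly in $W$. Also, by \eqref{eq:Garding} and $\cos\theta>0$,
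\begin{equation}\label{eq:Coercive}
\Re\langle(P+W)u,u\rangle\geq c\|u\|_{W^{m,2}}^2
\end{equation}
for small $h$. Our first lemma says that a source which excites a critical mode is felt at distances of order $\log(1/h)$.

\begin{lemma}\label{lem:Propagate}
There is $c_*>0$, depending only on $A$, with the following property. Given $K,c'>0$, there is $c>0$ such that, for all sufficiently small $h$ and $L=K\log(1/h)$, the following holds. Let $W$ be admissible, let $w\in\R^d$, and let $\zeta=\xi+i\lambda$ be as in Item 3 of Lemma \ref{lem:Norms} at the point $hw$. Suppose that $g$ is supported in $B(w,2)$ and
\begin{equation}\label{eq:Source}
\|g\|_2\leq\frac1{c'},\qquad\left|\int g(x)e^{-i\zeta\cdot(x-w)}\,dx\right|\geq c'.
\end{equation}
Then, for $v=(P+W)^{-1}g$, there is $w'$ such that
\begin{equation*}
|w'-w|\leq L+1,\qquad\lambda\cdot(w'-w)\geq c_*L,\qquad[v](w')\geq cL^{-d}e^{-\lambda\cdot(w'-w)}.
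\end{equation*}
\end{lemma}

\begin{proof}
Let $0<\epsilon'\leq1/2$ and apply \eqref{eq:TwistedL2} with $\epsilon'$ and $\varphi=\min\{\rho_\theta(\cdot,hw),1\}$. The corresponding $\psi$ is uniformly bounded on $B(w,2)$, so
\begin{equation}\label{eq:vBound}
\sum_{|\beta|\leq m}\|e^\psi D^\beta v\|_2\leq C_{\epsilon'}/c'.
\end{equation}
Since $hL\to0$, \eqref{eq:Local} shows that, for small $h$ and $x\in B(w,L+2)$,
\begin{equation}\label{eq:psiBound}
\psi(x)\geq(1-\epsilon')^2F_\theta(hw,x-w)\geq\lambda\cdot(x-w)-C_1\epsilon'L.
\end{equation}
Here we used $N_\theta(hw,\lambda)=1$, and $C_1$ depends only on $A$. We fix $\epsilon'$ so that $C_1\epsilon'K\leq\alpha_0/2$.

Put $P_0=A(hw,D)+e^{i\theta}$ and $E(x)=e^{-i\zeta\cdot(x-w)}$. Because $A$ is even, $P_0$ is its own transpose and $P_0E=0$. Also, $|E(x)|=e^{\lambda\cdot(x-w)}$. Let $\chi_L\in C_0^\infty(B(w,L+1))$ equal $1$ on $B(w,L)$, with derivatives bounded independently of $L$. Applying the distribution $(P+W)v=g$ to $\chi_LE$ gives
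\begin{equation*}
\int gE\,dx=\int v\,P_0(\chi_LE)\,dx+\big((P+W-P_0)v\big)(\chi_LE).
\end{equation*}
By Hypothesis \ref{hyp:Holder}, the coefficients of $P+W-P_0$ are $O((hL)^{\alpha_0})$ on $B(w,L+1)$. By \eqref{eq:vBound} and \eqref{eq:psiBound}, the last term has modulus at most
\begin{equation*}
C(hL)^{\alpha_0}L^{d/2}e^{C_1\epsilon'L}\leq Ch^{\alpha_0/2}L^{\alpha_0+d/2},
\end{equation*}
which is less than $c'/2$ for small $h$.

The function $P_0(\chi_LE)$ is supported in the annulus $L\leq|x-w|\leq L+1$ and is bounded there by $C|E|$. So the integral of $|vE|$ over this annulus is at least a positive constant. Cover the annulus by $CL^d$ unit balls with centers in it. For one of the centers $w'$, we obtain the stated lower bound on $[v](w')$.

Finally, choose $c_*$ so that $F_\theta(x,\cdot)\geq8c_*|\cdot|$ for all $x$ and $\theta$. The first inequality of \eqref{eq:psiBound} gives $\psi\geq2c_*(L-1)$ on $B(w',1)$, and so $[v](w')\leq Ce^{-2c_*L}$. Comparing the two bounds, we find that $\lambda\cdot(w'-w)\geq2c_*L-d\log L-C\geq c_*L$ for small $h$.
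\end{proof}

\noindent The next lemma produces such a source by multiplying a solution by a real bump function.

\begin{lemma}\label{lem:Scatter}
Given an integer $k\geq0$ and $C_2>0$, there is $c'>0$ such that the following holds for small $h$. Let $W$ be admissible, $u\in W^{m,2}$ and $f=(P+W)u\in L^2$. Suppose that $|\zeta|\leq C_2$, $[u](w)=1$, and
\begin{equation*}
[u](w')+[f](w')\leq C_2e^{C_2|w'-w|}\qquad\mbox{for all }w'.
\end{equation*}
Then there is a real $\chi\in C_0^\infty(B(w,2))$ with $\|\chi\|_{C^k}\leq1$ for which $g=\chi u$ satisfies \eqref{eq:Source}.
\end{lemma}

\begin{proof}
Let $\Gamma(x)=\exp(-(C_2+1)\sqrt{1+|x-w|^2})$. Then $\|\Gamma u\|_2+\|\Gamma f\|_2\leq C$ and $|D^\alpha\Gamma|\leq C_\alpha\Gamma$. By Leibniz's rule,
\begin{equation*}
\left|\langle(P+W)u,\Gamma^2u\rangle-\langle(P+W)\Gamma u,\Gamma u\rangle\right|\leq C\|\Gamma u\|_{W^{m,2}}\|\Gamma u\|_{W^{m-1,2}}.
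\end{equation*}
The first pairing is $\langle\Gamma f,\Gamma u\rangle$. From \eqref{eq:Coercive} and interpolation between $L^2$ and $W^{m,2}$, we get $\|\Gamma u\|_{W^{m,2}}\leq C$.

It follows that $\tilde u(x)=u(w+x)e^{-i\zeta\cdot x}$ belongs to a fixed set of the form
\begin{equation*}
\{\tilde u:\|\tilde u\|_{W^{1,2}(B(0,2))}\leq C,\ \|\tilde u\|_{L^2(B(0,2))}\geq c\},
\end{equation*}
which is compact in $L^2(B(0,2))$ by Rellich's theorem. The supremum of $|\int\chi\tilde u\,dx|$ over real $\chi\in C_0^\infty(B(0,2))$ with $\|\chi\|_{C^k}\leq1$ is a continuous norm on $L^2(B(0,2))$. So it has a positive minimum on this set. Since also $\|\chi u\|_2\leq C$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:Lower}
Let $X$ and $Y$ be open neighborhoods of points $x$ and $y$, let $k\geq0$, and let $0<\epsilon<1$. There are $c,C>0$ such that, for every sufficiently small $h$, some real $V\in C_0^\infty(\R^d)$ with $\|V\|_{C^k}\leq Ch$ satisfies
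\begin{equation*}
\left\|\one_X(H+V+h^{-2m}e^{i\theta})^{-1}\one_Y\right\|_{2\to2}\geq ch^{2m}\exp\left(-(1+\epsilon)^2\frac{\rho_\theta(x,y)}{h}\right).
\end{equation*}
\end{proposition}

\begin{proof}
Choose $r>0$ with $B(x,2r)\subseteq X$. Let $\phi$ and $\tau$ be given by Lemma \ref{lem:InfConv} for $x$, $r$ and $\epsilon$, and put
\begin{equation*}
\Theta(w)=(1+\epsilon)^2\phi(hw)/h.
\end{equation*}
This function is non-negative and its Lipschitz constant is bounded independently of $h$. Fix $f_0\in C_0^\infty(B(0,1))$ with $\|f_0\|_2=1$ and let $f=f_0(\cdot-y/h)$. For admissible $W$, define
\begin{equation*}
u_W=(P+W)^{-1}f,\qquad\mathcal{M}(W)=\max_w\ [u_W](w)e^{-\Theta(w)}.
\end{equation*}
The maximum exists because $[u_W]$ is continuous and vanishes at infinity. By \eqref{eq:Coercive}, $\|u_W\|_2\leq C$ and
\begin{equation}\label{eq:Start}
[u_W](y/h)\geq\Re\langle f,u_W\rangle\geq c\|u_W\|_{W^{m,2}}^2\geq c\|f_0\|_{W^{-m,2}}^2.
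\end{equation}
Thus, uniformly over admissible $W$,
\begin{equation}\label{eq:MBounds}
c\exp\left(-(1+\epsilon)^2\rho_\theta(x,y)/h\right)\leq\mathcal{M}(W)\leq C.
\end{equation}

Put $s=h^{2m+k+2}$. We claim the following for small $h$. \emph{If $\|W\|_\infty\leq h^{2m}-s$ and $\mathcal{M}(W)$ is attained at a point $w$ with $|hw-x|\geq r$, then there is a real $\chi\in C_0^\infty(\R^d)$ with $\|\chi\|_{C^k}\leq1$ and $\mathcal{M}(W+s\chi)\geq2\mathcal{M}(W)$.}

To prove the claim, apply Lemma \ref{lem:InfConv} at $hw$. It gives $\lambda$ with $N_\theta(hw,\lambda)=1$ such that
\begin{equation}\label{eq:Gain}
\Theta(w)-\Theta(w')\geq(1+\epsilon)\lambda\cdot(w'-w)-\frac{2h}{\tau}|w'-w|^2
\end{equation}
whenever $\lambda\cdot(w'-w)\geq0$. Choose $\zeta=\xi+i\lambda$ as in Item 3 of Lemma \ref{lem:Norms}. Since $w$ is a maximizer,
\begin{equation*}
[u_W](w')\leq[u_W](w)e^{C|w'-w|}\qquad\mbox{for all }w'.
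\end{equation*}
The function $[f]$ is at most $1$ and vanishes outside $B(y/h,2)$. By \eqref{eq:Start} and the last display at $y/h$, it obeys the same bound up to a constant factor. So Lemma \ref{lem:Scatter} applies to $u=u_W/[u_W](w)$ and provides $\chi$. The function $W'=W+s\chi$ is admissible, and
\begin{equation*}
u_W-u_{W'}=s\,[u_W](w)\,(P+W')^{-1}(\chi u).
\end{equation*}
Let $w'$ be given by Lemma \ref{lem:Propagate} for $W'$, $g=\chi u$ and $K=(2m+k+3)/(\epsilon c_*)$. Using \eqref{eq:Gain} and $hL^2\to0$, we obtain
\begin{align*}
\mathcal{M}(W)+\mathcal{M}(W')&\geq[u_W-u_{W'}](w')e^{-\Theta(w')}\\
&\geq csL^{-d}\exp\big(\Theta(w)-\Theta(w')-\lambda\cdot(w'-w)\big)\mathcal{M}(W)\\
&\geq csL^{-d}e^{\epsilon c_*L}\mathcal{M}(W)=ch^{-1}L^{-d}\mathcal{M}(W).
\end{align*}
For small $h$, the last factor $ch^{-1}L^{-d}$ is at least $3$, and the claim follows.

Starting from $W=0$, we apply the claim for as long as its assumptions hold. By \eqref{eq:MBounds}, there are at most $C/h$ steps. Hence $\|W\|_{C^k}\leq Cs/h=Ch^{2m+k+1}$ throughout, and the condition on $\|W\|_\infty$ never fails if $h$ is small. The process therefore ends with a real $W\in C_0^\infty(\R^d)$ and a maximizer $w$ with $|hw-x|<r$. At this point $[u_W](w)\geq\mathcal{M}(W)$. For small $h$, we have $B(hw,h)\subseteq X$ and $B(y,h)\subseteq Y$. The proposition now follows from \eqref{eq:MBounds} and \eqref{eq:P}, with $V=h^{-2m}W(\cdot/h)$.
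\end{proof}

\noindent Let $\mathcal{V}$ be the Fr\'echet space of real smooth functions on $\R^d$ which are bounded together with all of their derivatives.

\begin{theorem}\label{thm:Varadhan}
Let $H$ satisfy Hypotheses \ref{hyp:Elliptic} and \ref{hyp:Holder}. There is a dense $G_\delta$ subset of $\mathcal{V}$, each member $V$ of which has the following properties.
\begin{enumerate}
\item For all non-empty open sets $X,Y\subseteq\R^d$,
\begin{equation*}
\limsup_{t\to0}t^{q-1}\log\left\|\one_Xe^{-t(H+V)}\one_Y\right\|_{2\to2}=-\inf_{X\times Y}S.
\end{equation*}
\item For all $(x,y)$ in a dense $G_\delta$ subset of $\R^d\times\R^d$,
\begin{equation*}
\limsup_{t\to0}t^{q-1}\log|K_{H+V}(t,x,y)|=-S(x,y).
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
In both items, the inequality $\leq$ holds for every $V$ by Theorem \ref{thm:Upper}. For the first item we use Schur's test, reserving the factor $\exp(-\epsilon St^{1-q})$ for the integration.

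For the reverse inequality in Item 1, it suffices to treat balls $X,Y$ with rational centers and radii. For such balls, a rational $r>\inf_{X\times Y}\delta$ and an integer $n\geq1$, let
\begin{equation*}
\mathcal{C}=\left\{V\in\mathcal{V}:\left\|\one_Xe^{-t(H+V)}\one_Y\right\|_{2\to2}\leq e^{-c_mr^qt^{1-q}}\mbox{ for }0<t\leq1/n\right\}.
\end{equation*}
This set is closed, because $e^{-t(H+V)}$ depends continuously on $V\in L^\infty$. There are countably many such sets, and Item 1 holds for every $V$ outside their union. By Baire's theorem, it remains to show that $\mathcal{C}$ has empty interior.

Suppose instead that $\mathcal{C}$ contains every $V\in\mathcal{V}$ with $\|V-V_0\|_{C^k}<\eta$, for some $V_0$, $k$ and $\eta>0$. For these $V$, we have $\|e^{-t(H+V)}\|_{2\to2}\leq e^{Mt}$ with a common $M$. If $\mu=\Re z$ is large, \eqref{eq:Young} gives
\begin{align*}
\left\|\one_X(H+V+z)^{-1}\one_Y\right\|_{2\to2}&\leq\int_0^{1/n}e^{-t\mu-c_mr^qt^{1-q}}dt+\int_{1/n}^\infty e^{-t(\mu-M)}dt\\
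&\leq2\exp(-r\mu^{1/2m}).
\end{align*}
By \eqref{eq:delta}, there are $x\in X$, $y\in Y$, $|\theta|<\pi/2$ and $0<\epsilon<1$ such that
\begin{equation*}
(1+\epsilon)^2\rho_\theta(x,y)<r(\cos\theta)^{1/2m}.
\end{equation*}
Taking $z=h^{-2m}e^{i\theta}$ with $h$ small contradicts Proposition \ref{prop:Lower}, applied to $H+V_0$. This proves Item 1.

Now let $V$ satisfy Item 1. Let $O_n$ be the set of $(x,y)$ for which
\begin{equation*}
t^{q-1}\log|K_{H+V}(t,x,y)|>-S(x,y)-1/n
\end{equation*}
for some $t<1/n$. It is open by continuity. If it were disjoint from a product of balls $X\times Y$, the upper limit in Item 1 would be at most $-\inf_{X\times Y}S-1/n$. So $O_n$ is dense, and Item 2 holds on $\bigcap_nO_n$.
\end{proof}

\section{Operators with real symbols}\label{sec:Real}

We return to the estimate \eqref{eq:Finsler}. In this section $A$ is real, and $d_A$ is the distance of the Finsler metric
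\begin{equation*}
F_A(x,v)=\sup\{\lambda\cdot v:A(x,\lambda)\leq1\}.
\end{equation*}
We say that \eqref{eq:Finsler} \emph{holds with constant $\sigma$} if it holds for all $t,x,y$ with some $C$ and $M$. In the following lemma, the coefficients are bounded and \eqref{eq:Garding} holds. The symbol is assumed to be uniformly elliptic and uniformly continuous in $x$, but the individual coefficients may be discontinuous.

\begin{lemma}\label{lem:BlowUp}
Suppose that \eqref{eq:Finsler} holds with constant $\sigma>0$. Suppose also that $e^{-tH_h}\to e^{-t\Lambda(D)}$ strongly as $h\to0$, for each $t>0$, where $\Lambda$ is a positive-definite homogeneous polynomial of degree $2m$. Then
\begin{equation*}
-\Re\Lambda(\xi+i\lambda)\leq(c_m/\sigma)^{2m-1}A(0,\lambda)\qquad(\xi,\lambda\in\R^d).
\end{equation*}
\end{lemma}

\begin{proof}
The kernel of $e^{-tH_h}$ is $h^dK_H(h^{2m}t,hx,hy)$. We test it against compactly supported functions and let $h\to0$. By \eqref{eq:Local}, the convolution kernel of $e^{-t\Lambda(D)}$ satisfies
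\begin{equation*}
|K_\Lambda(t,x)|\leq Ct^{-d/2m}\exp\left(-\sigma F_A(0,x)^qt^{1-q}\right)
\end{equation*}
for all $t>0$. For $0<\sigma'<\sigma$, \eqref{eq:Young} gives
\begin{equation*}
\lambda\cdot x\leq A(0,\lambda)^{1/2m}F_A(0,x)\leq\sigma'F_A(0,x)^qt^{1-q}+t(c_m/\sigma')^{2m-1}A(0,\lambda).
\end{equation*}
Hence, with $C$ independent of $t$,
\begin{equation*}
\left|e^{-t\Lambda(\xi+i\lambda)}\right|\leq\int|K_\Lambda(t,x)|e^{\lambda\cdot x}dx\leq C\exp\left(t(c_m/\sigma')^{2m-1}A(0,\lambda)\right).
\end{equation*}
Let $t\to\infty$ and then $\sigma'\to\sigma$.
\end{proof}

\subsection{When the principal coefficients are continuous}

\begin{theorem}\label{thm:Constant}
Let $H$ satisfy Hypothesis \ref{hyp:Elliptic} and have a real principal symbol. Put
\begin{equation*}
k_A=\sup_{x,\xi\in\R^d,\ \lambda\neq0}\frac{-\Re A(x,\xi+i\lambda)}{A(x,\lambda)},\qquad\sigma_A=c_mk_A^{-1/(2m-1)}.
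\end{equation*}
Then \eqref{eq:Finsler} holds with every constant $\sigma<\sigma_A$ and with no constant $\sigma>\sigma_A$.
\end{theorem}

\begin{proof}
Since $k_A=\sup R_\theta/A$, Lemma \ref{lem:Norms} shows that $0<k_A<\infty$. From $R_\theta\leq k_AA$ and \eqref{eq:LF}, we get $R_\theta^{\#}\geq\sigma_AF_A^q$. Thus $S\geq\sigma_Ad_A^q$, and the first assertion follows from Theorem \ref{thm:Upper}.

For the second, let $\Lambda=A(0,\cdot)$. By dominated convergence, $H_hu\to\Lambda(D)u$ in $W^{-m,2}$ for each $u\in W^{m,2}$. By \eqref{eq:Garding}, the operators $(H_h+1)^{-1}:W^{-m,2}\to W^{m,2}$ are uniformly bounded for small $h$. So they converge strongly to $(\Lambda(D)+1)^{-1}$, and the semigroups converge strongly by the Trotter-Kato theorem. Lemma \ref{lem:BlowUp} therefore applies at the origin and, by translation, at every point. If \eqref{eq:Finsler} holds with constant $\sigma>0$, it gives $k_A\leq(c_m/\sigma)^{2m-1}$, that is, $\sigma\leq\sigma_A$.
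\end{proof}

\begin{remark}
Let $\vartheta=\pi/(4m-2)$. For $\xi=\lambda\cot\vartheta$, we have
\begin{equation*}
-A(x,\xi+i\lambda)=(\sin\vartheta)^{-2m}e^{i(\vartheta-\pi/2)}A(x,\lambda).
\end{equation*}
So $R_{\vartheta-\pi/2}\geq(\sin\vartheta)^{1-2m}A$, and every real symbol satisfies $\sigma_Ad_A^q\leq S\leq\sigma_md_A^q$. The sharp constant is $\sigma_m$ if and only if $\Re A(x,\xi+i\lambda)\geq-(\sin\vartheta)^{1-2m}A(x,\lambda)$ everywhere. In that case $S=\sigma_md_A^q$. This always happens when $m=1$, and it gives Varadhan's exponent $d_A^2/4$.
\end{remark}

\subsection{When the principal coefficients are measurable}

For $0<b<1$, let $\nu(x_1)=b\operatorname{sgn}\sin(1/x_1)$ and consider on $W^{2,2}(\R^2)$ the symmetric form
\begin{equation}\label{eq:Plate}
Q(u,u)=\int\left(|u_{11}|^2+|u_{22}|^2+2\nu\Re(u_{11}\overline{u_{22}})+2(1-\nu)|u_{12}|^2\right)dx,
\end{equation}
where $u_{jk}=\partial_j\partial_ku$. This is the energy of a plate with a variable Poisson ratio. The integrand is at least $(1-b)|\nabla^2u|^2$, so the associated self-adjoint operator $H$ has a heat kernel satisfying a Gaussian estimate \cite{Davies}. Its symbol is $|\xi|^4$ at every point, and $d_A$ is the Euclidean distance.

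\begin{theorem}\label{thm:Measurable}
Let $H$ be defined by \eqref{eq:Plate}. If \eqref{eq:Finsler} holds with constant $\sigma$, then
\begin{equation*}
\sigma\leq2\sigma_2(b^{-2}-1)^{1/3}.
\end{equation*}
This bound is less than $\sigma_2$ when $b^2>8/9$, and it tends to $0$ as $b\to1$.
\end{theorem}

\begin{proof}
We find the limit of $H_h$ by the usual argument for layered media. The operator $H_h$ has the form \eqref{eq:Plate} with $\nu_h(x_1)=\nu(hx_1)$. Here $\nu_h^2=b^2$ almost everywhere, and $\nu_h\to0$ weak-$*$ in $L^\infty(\R)$, as the change of variables $x_1\mapsto1/x_1$ shows. The Fourier transform in $x_2$ decomposes $H_h$ into self-adjoint operators $H_h(\eta)$ on $L^2(\R)$, $\eta\in\R$, with forms
\begin{equation*}
\int\left(|u''-\nu_h\eta^2u|^2+(1-b^2)\eta^4|u|^2+2(1-\nu_h)\eta^2|u'|^2\right)dx_1.
\end{equation*}
Fix $\eta$ and $f\in L^2(\R)$, and let $u_h=(H_h(\eta)+i)^{-1}f$ and $v_h=u_h''-\nu_h\eta^2u_h$. The family $u_h$ is bounded in $W^{2,2}(\R)$, and
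\begin{equation*}
v_h''-\nu_h\eta^2v_h+(1-b^2)\eta^4u_h-2\eta^2((1-\nu_h)u_h')'+iu_h=f.
\end{equation*}
Thus $v_h$ is bounded in $L^2$ and $v_h''$ in $W^{-1,2}$, so $v_h$ is bounded in $W^{1,2}$. Along subsequences, $u_h$, $u_h'$ and $v_h$ converge in $L^2_{\rm loc}$, and their products with $\nu_h$ tend to zero as distributions. The limits $u$ and $v$ satisfy $v=u''$ and $(\Lambda(D_1,\eta)+i)u=f$, where
\begin{equation*}
\Lambda(\xi)=\xi_1^4+2\xi_1^2\xi_2^2+(1-b^2)\xi_2^4.
\end{equation*}
This equation determines $u$, so $u_h\to u$ weakly in $L^2$. The convergence is strong because $\|u_h\|_2^2=\Im\langle f,u_h\rangle\to\Im\langle f,u\rangle=\|u\|_2^2$. By dominated convergence in $\eta$, $H_h\to\Lambda(D)$ in the strong resolvent sense, and so the semigroups converge strongly.

We now apply Lemma \ref{lem:BlowUp} with $\lambda=(1,0)$ and $\xi=(0,(1-b^2)^{-1/2})$. Since $-\Lambda(\xi+i\lambda)=b^2/(1-b^2)$, we obtain $b^2/(1-b^2)\leq(c_2/\sigma)^3$ whenever $\sigma>0$. As $c_2=2\sigma_2$, the theorem follows.
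\end{proof}

\section{Two examples}

Both examples are on $\R^2$, and we put $e_1=(1,0)$. We use the following consequence of convexity. If $N_\theta(x,\cdot)$ is invariant under $\lambda_2\mapsto-\lambda_2$, then
\begin{equation}\label{eq:Axis}
F_\theta(x,v)\geq|v_1|/N_\theta(x,e_1),\qquad\mbox{with equality when }v_2=0.
\end{equation}

\subsection{When the exponent does not come from a distance}

Let $H=D_1^4+2D_1D_2\,\beta\,D_1D_2+D_2^4$, where $\beta(x)=3+\tanh x_1$. This operator is self-adjoint with real smooth coefficients, and its symbol is the one discussed in the introduction. The symbol is even in $\xi_2$ and does not depend on $x_2$. By \eqref{eq:Axis} and \eqref{eq:delta},
\begin{equation*}
\delta(s_1e_1,s_2e_1)=\min_\theta\int_{s_1}^{s_2}R_\theta(se_1,e_1)^{-1/4}\,ds\qquad(s_1<s_2).
\end{equation*}
With $a=\xi_1^2$, we have
\begin{equation*}
-\Re A(x,\xi+ie_1)=-a^2+6a-1+2\beta(1-a)\xi_2^2-\xi_2^4.
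\end{equation*}
For $a\geq1$, the maximum is $8$, attained only at $\xi=(\pm\sqrt3,0)$, where $-A=16e^{\mp i\pi/3}$. For $a\leq1$, maximizing in $\xi_2$ gives $-a^2+6a-1+\beta^2(1-a)^2$. This function is strictly convex in $a$, with values $\beta^2-1$ at $a=0$ and $4$ at $a=1$. When $a=0$, $A(x,\xi+ie_1)$ is real.

It follows that $\theta\mapsto R_\theta(se_1,e_1)$ is maximal exactly at $\theta=\pm\pi/3$ when $s<0$, and exactly at $\theta=0$ when $s>0$. No $\theta$ is optimal on both sides, and so
\begin{equation*}
\delta(-e_1,e_1)>\delta(-e_1,0)+\delta(0,e_1).
\end{equation*}
Thus $S^{1/q}$ violates the triangle inequality. For this symbol, no choice of a distance and a constant in \eqref{eq:Finsler} gives the optimal exponent.

\subsection{When the limit depends on the potential}

Let $g\in C_0^\infty((-1,1))$ be real and not identically zero, with $|g'|\leq1/2$. The operator
\begin{equation*}
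H=(D_1-ig'(x_1)D_2)^2+D_2^2
\end{equation*}
is a complex deformation of the Laplacian and satisfies both hypotheses with $m=1$. After a Fourier transform in $x_2$, it becomes $e^{-\eta g}(D_1^2+\eta^2)e^{\eta g}$. So $K_H(t,x,y)$ is the Gauss kernel when $|x_1|,|y_1|>1$, and there $t\log|K_H(t,x,y)|\to-|x-y|^2/4$.

The substitution $\zeta\mapsto(-\overline{\zeta_1},\overline{\zeta_2})$ conjugates the value of the symbol, so \eqref{eq:Axis} applies with $\theta=0$. Writing $b=g'(x_1)$, we have $A(x,\zeta)=-1$ at
\begin{equation*}
\zeta=\left(i\sqrt{1-b^2},\ -b/\sqrt{1-b^2}\right).
\end{equation*}
Hence $F_0(x,e_1)\leq\sqrt{1-b^2}$, and
\begin{equation*}
S(-2e_1,2e_1)\leq\frac14\left(\int_{-2}^2\sqrt{1-g'(s)^2}\,ds\right)^2<4.
\end{equation*}
By continuity, $S(x,y)<|x-y|^2/4$ near $(-2e_1,2e_1)$. So \eqref{eq:Varadhan} fails on an open set of pairs when $V=0$. By Theorem \ref{thm:Varadhan}, arbitrarily small smooth potentials change the exponential rate. In particular, no formula involving only the principal symbol can give that rate for every operator satisfying our hypotheses.

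\appendix
\section{Appendix}

\subsection{Operators with slowly varying coefficients}

We record the standard method of freezing coefficients in the form needed for Proposition \ref{prop:Twisted}.

\begin{lemma}\label{lem:Slow}
Given $C_0\geq1$ and finitely many exponents $p\in(1,\infty)$, there are $\eta\in(0,1]$ and $C>0$ with the following property. Let $\mathcal{L}$ be of the type \eqref{eq:H}. Suppose that, for each $x_0$, there is an operator $\mathcal{L}_{x_0}$ of the same type such that:
\begin{enumerate}
\item its coefficients are constants of modulus at most $C_0$;
\item its symbol has modulus at least $C_0^{-1}(1+|\xi|)^{2m}$;
\item its coefficients differ from those of $\mathcal{L}$ by at most $\eta$ on $B(x_0,1/\eta)$.
\end{enumerate}
Then, for each of these exponents, $\mathcal{L}:W^{m,p}\to W^{-m,p}$ has an inverse of norm at most $C$. The inverses agree on the intersections of their domains.
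\end{lemma}

\begin{proof}
By dilating a periodic partition of unity, choose real $\chi_j\in C_0^\infty(B_j)$ with $\sum_j\chi_j^2=1$. Here the balls $B_j=B(x_j,1/\eta)$ have bounded overlap, and the derivatives of $\chi_j$ of positive order are $O(\eta)$. The maps $f\mapsto(\chi_jf)_j$ and $(f_j)_j\mapsto\sum_j\chi_jf_j$ are uniformly bounded between $W^{m,p}$ and $\ell^p(W^{m,p})$. By duality, the same is true with $-m$ in place of $m$. By Mikhlin's multiplier theorem, the operators $\mathcal{L}_j=\mathcal{L}_{x_j}$ have uniformly bounded inverses from $W^{-m,p}$ to $W^{m,p}$. So $\Pi=\sum_j\chi_j\mathcal{L}_j^{-1}\chi_j$ is bounded between these spaces, and
\begin{equation*}
\mathcal{L}\Pi-I=\sum_j(\mathcal{L}\chi_j-\chi_j\mathcal{L}_j)\mathcal{L}_j^{-1}\chi_j.
\end{equation*}
Write $\mathcal{L}\chi_j-\chi_j\mathcal{L}_j=(\mathcal{L}-\mathcal{L}_j)\chi_j+[\mathcal{L}_j,\chi_j]$. Each term in the corresponding form contains a difference of coefficients or a derivative of $\chi_j$. Therefore
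\begin{equation*}
|\langle(\mathcal{L}\chi_j-\chi_j\mathcal{L}_j)u,g\rangle|\leq C\eta\|u\|_{W^{m,p}}\|g\|_{W^{m,p'}(B_j)}.
\end{equation*}
Summing with H\"older's inequality shows that $\mathcal{L}\Pi-I$ has norm at most $C\eta$ on $W^{-m,p}$. For small $\eta$, the series $\Pi\sum_{n\geq0}(I-\mathcal{L}\Pi)^n$ is a uniformly bounded right inverse of $\mathcal{L}$, and its terms do not depend on $p$. The adjoint of $\mathcal{L}$ satisfies the same assumptions, so it maps $W^{m,p'}$ onto $W^{-m,p'}$ for small $\eta$. Hence $\mathcal{L}$ is injective.
\end{proof}

\subsection{A regularized distance}

The weight in Proposition \ref{prop:Lower} is obtained by inf-convolution, a device familiar from the theory of Hamilton-Jacobi equations.

\begin{lemma}\label{lem:InfConv}
Let $|\theta|\leq\pi/2$, $x\in\R^d$ and $r,\epsilon>0$. There are $\tau>0$ and a Lipschitz function $\phi$ with $0\leq\phi\leq\rho_\theta(\cdot,x)$ and the following property. Whenever $|w-x|\geq r$, there are $\lambda$ with $N_\theta(w,\lambda)=1$ and $a\geq1/(1+\epsilon)$ such that
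\begin{equation*}
\phi(w+v)\leq\phi(w)-a\lambda\cdot v+\frac{|v|^2}{2\tau}\qquad(v\in\R^d).
\end{equation*}
\end{lemma}

\begin{proof}
Write $\rho=\rho_\theta(\cdot,x)$, let $C$ be its Lipschitz constant, and set
\begin{equation*}
\phi(w)=\min_{e\in\R^d}\left\{\rho(w+e)+\frac{|e|^2}{2\tau}\right\}.
\end{equation*}
Then $0\leq\phi\leq\rho$ and $\phi$ is $C$-Lipschitz. Let $e$ be a minimizer for $w$, and put $\bar w=w+e$ and $\tilde\lambda=e/\tau$. Comparison with $0$ gives $|e|\leq2C\tau$. Using $e-v$ as a competitor at $w+v$, we obtain
\begin{equation*}
\phi(w+v)\leq\phi(w)-\tilde\lambda\cdot v+\frac{|v|^2}{2\tau}.
\end{equation*}
Using $e+v$ as a competitor at $w$, we obtain
\begin{equation*}
\rho(\bar w)-\rho(\bar w+v)\leq\tilde\lambda\cdot v+\frac{|v|^2}{2\tau}.
\end{equation*}
Suppose that $2C\tau<r\leq|w-x|$, so that $\bar w\neq x$. Every curve from $\bar w$ to $x$ crosses each small sphere about $\bar w$. By compactness, each such sphere contains a point $\bar w+v$ with $\rho(\bar w)-\rho(\bar w+v)=\rho_\theta(\bar w,\bar w+v)$. For these $v$, \eqref{eq:Local} gives $\tilde\lambda\cdot v\geq(1-o(1))F_\theta(\bar w,v)$ as $v\to0$. Hence $N_\theta(\bar w,\tilde\lambda)\geq1$. By uniform continuity, $a:=N_\theta(w,\tilde\lambda)\geq1/(1+\epsilon)$ once $\tau$ is small, independently of $w$. We take $\lambda=\tilde\lambda/a$.
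\end{proof}

\end{document}
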